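\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dyn}{\operatorname{Dyn}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_i}

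\begin{document}

\title{On the number of modified quantum difference Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonin and Tsymbaliuk proved that a simple Lie algebra of rank $n$ has at most $3^{n-1}$ modified quantum difference Toda systems, up to automorphisms of the algebra of difference operators. We find the exact number in every type and describe all isomorphisms between these systems. A single non-constant hamiltonian already determines the class of a system. We obtain the same classification in all affine types, with the coupling constant treated as a variable. In contrast, all the systems of a given finite type become conjugate once quantum dilogarithms are allowed. We also prove the expected Lax matrix realization in affine type $A$, after a normalization which is needed for cyclic orientations.
\end{abstract}
\maketitle

\section{Introduction}

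In~\cite{GT}, R.~Gonin and A.~Tsymbaliuk attached a commutative subalgebra of an algebra $\cD_v(H^{\mathrm{ad}})$ of difference operators to every pair of \emph{Sevostyanov triples} of a simple Lie algebra $\g$ of rank $n$. These \emph{modified quantum difference Toda systems} include the $q$-Toda lattice of~\cite{E,S2} and the type $A$ family of~\cite{FT}. By~\cite[Theorem 3.1]{GT}, they fall into at most $3^{n-1}$ classes under automorphisms of $\cD_v(H^{\mathrm{ad}})$. Here we determine the classes. Their number is $3^{n-1}$ exactly when the Dynkin diagram has no symmetry, and otherwise it equals
\[
 \tfrac12\big(3^{n-1}+3^{\lfloor (n-1)/2\rfloor}\big)\ \ (A_n),\qquad
 10\ \ (D_4),\qquad 2\cdot3^{n-2}\ \ (D_n,\ n\ge5),\qquad 135\ \ (E_6).
\]

We know of no earlier lower bound. The comparisons made so far go in the opposite direction and use birational maps. The classical Coxeter--Toda systems of~\cite{HKKR} are related to each other by generalized B\"acklund--Darboux transformations, see~\cite{GSV} for type $A$ and~\cite{Li} for all finite types. In the quantum case, cluster methods were applied in type $A$ in~\cite{SS}, and C.~Lunsford~\cite{Lu} proved that the systems of~\cite{GT} are mutation equivalent in types $A$ and $C$. We extend the latter result to every finite type and every affine type other than $A^{(1)}_n$. The affine systems themselves were proposed in~\cite[Remark 3.28]{GT}, together with two expectations in type $A_n^{(1)}$, which we settle.

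\medskip
The contents of the paper are the following:

$\bullet$ In Section~\ref{sec trace}, we recall the construction of the systems and rewrite every hamiltonian as a generating function of traces on weight spaces, see Theorem~\ref{trace}. This yields a short proof of the bound of~\cite{GT} which also works in affine types, see Proposition~\ref{only epsilon}.

$\bullet$ In Section~\ref{sec main}, we state the main results: the exact count and the description of all isomorphisms (Theorems~\ref{count} and~\ref{rigid}), the equivalence under mutations (Theorem~\ref{mut}), and the Lax realization in affine type $A$ (Theorem~\ref{lax}).

$\bullet$ The Appendices contain the proofs of these four theorems.

\section{Sevostyanov triples and the trace formula}\label{sec trace}

\subsection{Quantum groups}
\

Let $\g$ have an indecomposable Cartan matrix $(a_{ij})_{i,j\in I}$, either of finite type with $I=\{1,\dots,n\}$, or of affine type with $I=\{0,\dots,n\}$ numbered as in~\cite{Ka}. Let $\sd_i$ be the coprime positive integers for which $b_{ij}=\sd_ia_{ij}$ is symmetric. Put
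\[
 Q=\bigoplus_{i\in I}\BZ\alpha_i,\qquad Q_+=\bigoplus_{i\in I}\BZ_{\ge0}\alpha_i,\qquad
 P=\bigoplus_{i=1}^n\BZ\omega_i,\qquad \rho=\sum_{i=1}^n\omega_i .
\]
We write $\beta\ge\gamma$ if $\beta-\gamma\in Q_+$. The coordinates of $\beta\in Q$ are denoted by $m_i$, and those of $\mu\in P$ by $\mu_i$. For a collection $c=(c_i)_{i\in I}$, we put $c^\beta=\prod_i c_i^{m_i}$. In the affine case, $\delta=\sum_i a_i\alpha_i$ is the null root and $\mu_0:=-\sum_{i\ge1}a_i^\vee\mu_i$, so that $P$ is the lattice of level zero weights.

Define $Q\to P$, $\beta\mapsto\bar\beta$, by $(\bar\alpha_j)_i=a_{ij}$. The finite Weyl group $W$ acts irreducibly on $P_\BR$ and preserves the symmetric form with $(\bar\alpha_i,\mu)=\sd_i\mu_i$ for all $i\in I$. We omit the bar inside this form. Fix $\mathsf N$ with $(P,P)\subset\frac1{\mathsf N}\BZ$, and set $\Bbbk=\mathbb C(v^{1/\mathsf N})$ and
\[
 v_i=v^{\sd_i},\qquad [m]_i=\frac{v_i^m-v_i^{-m}}{v_i-v_i^{-1}},\qquad
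 \qb{m}{t}=\prod_{s=1}^t\frac{[m+1-s]_i}{[s]_i}\qquad(m\in\BZ,\ t\ge0).
\]

Let $U$ be the $\Bbbk$-algebra with generators $E_i,F_i,K_\mu$ $(i\in I,\ \mu\in P)$ and the Drinfeld--Jimbo relations of~\cite[\S2.1]{GT}, where $K_i=K_{\bar\alpha_i}$. Divided powers are denoted by $E_i^{(m)},F_i^{(m)}$. A \emph{module} is a finite-dimensional $U$-module $V=\bigoplus_{\mu\in P}V_\mu$ in which $K_\lambda$ acts on $V_\mu$ by $v^{(\lambda,\mu)}$. Thus $[E_i,F_j]=\delta_{ij}[\mu_i]_i$ on $V_\mu$. We call $V$ \emph{fundamental} if it is simple and, for some $r$, its weights lie in the convex hull of $W\omega_r$ and $\dim V_{\omega_r}=1$. Such a module exists for every $r$; see~\cite{Kas} for the affine case.

For a word $\bi=(i_1,\dots,i_k)$, put $E_\bi=E_{i_1}\cdots E_{i_k}$ and $F_\bi=F_{i_1}\cdots F_{i_k}$. Let $U^+_\beta$ and $U^-_\beta$ be the spans of these elements over all words of weight $\sum_s\alpha_{i_s}=\beta$. By~\cite[\S1.2, \S33.1]{L}, there is a non-degenerate pairing $U^-_\beta\times U^+_\beta\to\Bbbk$ given by
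\begin{equation}\label{pairing}
 \langle F_\bj,E_\bi\rangle=\sum_w\ \prod_{s<t,\ w(s)>w(t)}v^{-b_{i_si_t}},
\end{equation}
where $w$ runs over the permutations with $j_{w(s)}=i_s$ for all $s$. If $\{y_a\},\{x_a\}$ are dual bases of $U^-_\beta,U^+_\beta$ and $z_\beta=\prod_i(v_i-v_i^{-1})^{m_i}$, then the quasi-$R$-matrix is $\Theta=\sum_\beta z_\beta\sum_a y_a\otimes x_a$.\footnote{This is the normalization for which $R=\Theta^{\mathrm{op}}R^0$ of~\cite{GT} is an $R$-matrix. In the product formula of~\cite[Theorem 3.6]{GT}, the $q$-exponentials should accordingly be taken to the base $v_\gamma^{-2}$. We do not use the case-by-case formulas for the first hamiltonians given there.}

\subsection{Sevostyanov triples}\label{triples}
\

Let $\Dyn(\g)$ be the graph on $I$ with one edge for each pair $\{i,j\}$ such that $a_{ij}<0$, except that in type $A_1^{(1)}$ we take two edges. It is a cycle in type $A_n^{(1)}$ and a tree otherwise. An orientation gives a skew-symmetric matrix $\eta$, with $\eta_{ij}=1$ if $i\to j$ and $\eta_{ij}=0$ if $i,j$ are not adjacent. In type $A_1^{(1)}$ we average over the two edges, so that $\eta_{01}=0$ for a cyclic orientation.

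\begin{Def}
A \textbf{Sevostyanov triple} $(\eta,\nu,c)$ consists of an orientation with matrix $\eta$, a collection $c\in(\Bbbk^\times)^I$, and a homomorphism $\nu\colon Q\to P$ whose values $\nu_i=\nu(\alpha_i)$ satisfy
\[
 (\alpha_j,\nu_i)-(\alpha_i,\nu_j)=\eta_{ij}b_{ij}\qquad(i,j\in I).
\]
\end{Def}

With $\nu_i=\sum_j\mathsf n_{ij}\omega_j$, this is~\cite[Definition 2.3, Remark 3.28(b,c)]{GT}. Every orientation occurs. Indeed, for $i\ge1$ take $\nu_i=\sum_{j\ge1,\,\eta_{ij}=1}a_{ji}\omega_j$. In the affine case the remaining equations determine $\nu_0$, which is integral because $\sd_j$ divides $(\alpha_0,\nu_j)$. The latter follows from $(\delta,\nu_j)=0$ if $a_0=1$, and by inspection in type $A_{2n}^{(2)}$.

The subalgebras generated by $e_i=E_iK_{\nu_i}$ and by $f_i=K_{-\nu_i}F_i$ have characters $\chi^+(e_i)=c_i$ and $\chi^-(f_i)=c_i$. This observation of~\cite{S1} follows from the Serre relations and the $v$-binomial theorem. For a word $\bi$ of weight $\beta$, put
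\[
 N_\nu(\beta)=(\beta,\nu(\beta))+\sum_im_i(\alpha_i,\nu_i),\qquad
 \eta(\bi)=\sum_{s<t}\eta_{i_si_t}b_{i_si_t}.
\]
Collecting the Cartan factors on one side, we get
\begin{equation}\label{characters}
\begin{split}
 \chi^+(K_{\nu(\beta)}E_\bi)&=c^\beta v^{\sum_{s\le t}(\alpha_{i_s},\nu_{i_t})}=c^\beta v^{(N_\nu(\beta)-\eta(\bi))/2},\\
 \chi^-(F_\bi K_{-\nu(\beta)})&=c^\beta v^{-\sum_{s\le t}(\alpha_{i_t},\nu_{i_s})}=c^\beta v^{(-N_\nu(\beta)-\eta(\bi))/2}.
\end{split}
\end{equation}

\begin{Lem}\label{EF}
(a) For each orientation and each $\beta\in Q_+$, there are unique $F^\eta_\beta\in U^-_\beta$ and $E^\eta_\beta\in U^+_\beta$ such that, for all words $\bi$ of weight $\beta$,
\begin{equation}\label{def EF}
 \langle F^\eta_\beta,E_\bi\rangle=\langle F_\bi,E^\eta_\beta\rangle=v^{-\frac12\sum_{s<t}(1+\eta_{i_si_t})b_{i_si_t}}.
\end{equation}

\noindent
(b) Suppose that the support of $\beta$ contains no oriented cycle. Order it so that $i$ precedes $j$ whenever $\eta_{ij}=-1$. Then $F^\eta_\beta=\prod_iF_i^{(m_i)}$ and $E^\eta_\beta=\prod_iE_i^{(m_i)}$, with the factors in this order.

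\noindent
(c) Put $E^\eta_\beta=F^\eta_\beta=0$ for $\beta\notin Q_+$, and $p_i(\beta)=\frac12\sum_{j\in I}m_j(1-\eta_{ij})a_{ij}$. For all $\beta\in Q$, we have on $V_\mu$
\begin{equation}\label{commutator}
 [E_i,F^\eta_{\beta+\alpha_i}]=[\mu_i-p_i(\beta)]_i\,F^\eta_\beta,\qquad
 [F_i,E^\eta_{\beta+\alpha_i}]=-[\mu_i+p_i(\beta)]_i\,E^\eta_\beta .
\end{equation}
\end{Lem}

\begin{proof}
(a) The sum $\sum_{s<t}b_{i_si_t}=\frac12(\beta,\beta)-\sum_im_i\sd_i$ depends only on $\beta$. By~(\ref{characters}), the right-hand side of~(\ref{def EF}) therefore defines linear functionals on $U^\pm_\beta$. It remains to use the non-degeneracy of the pairing.

(b) Pair the ordered product of the $F_i^{(m_i)}$ with $E_\bi$ using~(\ref{pairing}). The permutations of the letters equal to $i$ contribute $v_i^{-m_i(m_i-1)/2}[m_i]_i!$, and the factorial cancels. A pair $s<t$ with $i_s\ne i_t$ contributes $v^{-b_{i_si_t}}$ if $\eta_{i_si_t}=1$, and $1$ otherwise. This gives~(\ref{def EF}). As~(\ref{pairing}) is symmetric in $\bi$ and $\bj$, the involution $E_i\leftrightarrow F_i$, $K_\mu\mapsto K_{-\mu}$ exchanges $F^\eta_\beta$ and $E^\eta_\beta$.

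(c) By the same involution, it suffices to prove the first formula. We may assume $\beta\in Q_+$. For $y=F_\bj$ of weight $\beta+\alpha_i$, let $y_s$ be $y$ with its $s$-th letter removed, and put
\[
 \partial y=\sum_{s:\,j_s=i}v^{-\sum_{t>s}b_{ij_t}}y_s,\qquad
 \partial' y=\sum_{s:\,j_s=i}v^{-\sum_{t<s}b_{ij_t}}y_s .
\]
The Leibniz rule gives $(v_i-v_i^{-1})[E_i,y]=v_i^{\mu_i}\partial y-v_i^{-\mu_i}v^{(\alpha_i,\beta)}\partial'y$ on $V_\mu$. By~(\ref{pairing}), $\langle\partial y,x\rangle=\langle y,xE_i\rangle$ and $\langle\partial'y,x\rangle=\langle y,E_ix\rangle$. Hence~(\ref{def EF}) yields $\partial F^\eta_{\beta+\alpha_i}=v_i^{-p_i(\beta)}F^\eta_\beta$ and $\partial'F^\eta_{\beta+\alpha_i}=v^{-(\alpha_i,\beta)}v_i^{p_i(\beta)}F^\eta_\beta$, and the formula follows.
\end{proof}

\subsection{Hamiltonians}
\

Let $\cD$ be the quantum torus over $\Bbbk$ generated by $e^\beta$ $(\beta\in Q)$ and $T_\mu$ $(\mu\in P)$, with $T_\mu e^\beta=v^{(\beta,\mu)}e^\beta T_\mu$. Let $\cD^0$ be the span of the $T_\mu$. The completion $\cD^\wedge$ consists of the series $\sum_{\beta\ge\beta_0}e^{-\beta}g_\beta$ with $\beta_0\in Q$ and $g_\beta\in\cD^0$. In finite type, $\cD$ is the algebra $\cD_v(H^{\mathrm{ad}})$ of~\cite{GT}. In affine type, $e^{-\delta}$ is central, and the operators of~\cite{E,GT} live in the quotient $\bar\cD=\cD/(e^{-\delta}-1)$. Working in $\cD$ amounts to treating the coupling constant of the periodic chain as a variable.

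Fix a pair of Sevostyanov triples $(\epsilon^\pm,\nu^\pm,c^\pm)$, and put
\[
 \epsilon=\tfrac12(\epsilon^+-\epsilon^-),\qquad \nu=\nu^--\nu^+,\qquad\text{so that}\qquad
 (\alpha_i,\nu_j)-(\alpha_j,\nu_i)=2\epsilon_{ij}b_{ij}.
\]
We call $\epsilon$ the \emph{invariant} of the pair. It is an arbitrary skew-symmetric $\{0,\pm1\}$-valued function on pairs of adjacent vertices, except in type $A_1^{(1)}$, where $\epsilon_{01}\in\{0,\pm\frac12,\pm1\}$.

Written out, the central element $\tr_V(R^{\mathrm{op}}R(1\otimes K_{2\rho}))$ used in~\cite{GT} is
\begin{equation}\label{CV}
 C_V=\sum_{\beta\in Q_+}\sum_{\mu\in P}v^{(2\rho,\mu)}z_\beta^2\sum_{a,b}\tr_{V_\mu}(x_ay_b)\;y_aK_{\mu-\bar\beta}\,x_bK_\mu .
\end{equation}
The hamiltonian $\D_V\in\cD^\wedge$ is obtained by restricting $C_V$ to Whittaker functions and conjugating by $e^\rho$. As in~\cite[\S3.9]{GT}, this means applying the rule
\begin{equation}\label{rule}
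 yK_\lambda x\ \longmapsto\ \chi^-(y)\chi^+(x)\,v^{-(\rho,\lambda)}e^{-\beta}T_\lambda .
\end{equation}
Here $x$ is a polynomial of degree $\beta$ in the $e_i$ of the triple $(\epsilon^+,\nu^+,c^+)$, and $y$ is a polynomial of degree $\beta$ in the $f_i$ of the triple $(\epsilon^-,\nu^-,c^-)$. In affine types we define $\D_V$ by the same two formulas. For untwisted $\g$, the expression~(\ref{CV}) is Etingof's~\cite[(4.1)]{E}; the level is immaterial for~(\ref{rule}), since no $E_i$ is moved past an $F_j$.

For $(\beta,\mu)\in Q\oplus P$, define the monomial
\begin{equation}\label{X}
 X^{(\beta,\mu)}=\sfc^\beta v^{-(\beta,\lambda)/2}\,e^{-\beta}T_\lambda,\qquad \lambda=2\mu-\bar\beta+\nu(\beta),
\end{equation}
where $\sfc_i=(v_i-v_i^{-1})^2c_i^+c_i^-\,v^{(\rho,\bar\alpha_i-\nu_i)-\sd_i-(\alpha_i,\nu_i)/2}$. Its coefficient lies in $\Bbbk$, because $(\beta,\beta)$ and $N_\nu(\beta)$ are even. Multiplying two such monomials gives
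\begin{equation}\label{product}
 X^aX^b=v^{\{a,b\}}X^{a+b},\qquad
 \{(\beta,\mu),(\tilde\beta,\tilde\mu)\}=(\beta,\tilde\mu)-(\tilde\beta,\mu)+\sum_{i,j}m_i\tilde m_j\epsilon_{ij}b_{ij}.
\end{equation}
Thus the $X^a$ span a quantum subtorus $\CX\subset\cD$, of index $2^n$. Put $Y_i=X^{(\alpha_i,0)}$. Then $\cD$ is the quantum torus on the generators $T_{\omega_j}$ and $Y_i$, and their relations
\begin{equation}\label{relations}
 T_\mu Y_i=v^{-(\alpha_i,\mu)}Y_iT_\mu,\qquad Y_iY_j=v^{2\epsilon_{ij}b_{ij}}Y_jY_i
\end{equation}
involve only $\epsilon$. In the affine case, $(\alpha_i,\nu(\delta))=2\sum_ja_j\epsilon_{ij}b_{ij}$ shows that $\nu(\delta)\in2P$, and we set
\[
 \kappa=X^{(\delta,-\nu(\delta)/2)}=\sfc^\delta e^{-\delta}.
\]

The next formula puts~\cite[Corollary 5.3]{E} and~\cite[Proposition 3.7]{GT} in a closed form.

\begin{Thm}\label{trace}
For every module $V$, we have
\[
 \D_V=\sum_{\beta\in Q_+}\sum_{\mu\in P}t_V(\beta,\mu)\,X^{(\beta,\mu)},\qquad
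 t_V(\beta,\mu)=\tr_{V_\mu}\big(E^{\epsilon^-}_\beta F^{\epsilon^+}_\beta\big).
\]
\end{Thm}

\begin{proof}
With $\lambda$ as in~(\ref{X}), we have
\[
 y_aK_{\mu-\bar\beta}\,x_bK_\mu=v^{-(\beta,\mu)}\,(y_aK_{-\nu^-(\beta)})\,K_\lambda\,(K_{\nu^+(\beta)}x_b).
\]
By~(\ref{characters}) and~(\ref{def EF}), the product of the values of $\chi^-$ and $\chi^+$ on the two brackets is
\[
 (c^+)^\beta(c^-)^\beta\,v^{\frac12(\beta,\beta)-\sum_im_i\sd_i-\frac12N_\nu(\beta)}\,
 \langle y_a,E^{\epsilon^-}_\beta\rangle\langle F^{\epsilon^+}_\beta,x_b\rangle .
\]
Summing the last two factors against $\tr_{V_\mu}(x_ay_b)$ gives $t_V(\beta,\mu)$. The total exponent of $v$ is
\begin{multline*}
 (\rho,2\mu-\lambda)-(\beta,\mu)+\tfrac12(\beta,\beta)-\sum_im_i\sd_i-\tfrac12N_\nu(\beta)\\
 =-\tfrac12(\beta,\lambda)+\sum_im_i\big((\rho,\bar\alpha_i-\nu_i)-\sd_i-\tfrac12(\alpha_i,\nu_i)\big),
\end{multline*}
in agreement with~(\ref{X}).
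\end{proof}

If neither orientation is cyclic, put $\bH_V=\D_V$. Otherwise, which can only happen in type $A_n^{(1)}$, let $\bH_V$ be the sum of the terms of $\D_V$ with $\beta\not\ge\delta$. By Lemma~\ref{EF}(b), $\bH_V$ is always a finite sum. For fundamental $V$, the passage from $\D_V$ to $\bH_V$ only removes a central factor or a central summand, see Theorem~\ref{lax}(a).

\begin{Def}
The \textbf{modified quantum difference Toda system} of the pair is the subalgebra $\CT\subset\cD$ generated by the $\bH_V$ with $V$ fundamental, together with $\kappa$ in the affine case. The \textbf{symbol} of an element of $\CT$ is its component in $\cD^0$.
\end{Def}

In finite type this is~\cite[Definition 2.9]{GT}. Note that $\CT\subset\CX$.

\begin{Prop}\label{only epsilon}
Suppose that $\Dyn(\g)$ is a tree or that $V$ is fundamental. Then the coefficients of $\bH_V$ in the basis $\{X^a\}$ depend only on $V$ and on the invariant $\epsilon$.
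\end{Prop}

\begin{proof}
Let $\Dyn(\g)$ be a tree. Two pairs of orientations with the same invariant differ by reversing, in both orientations at once, some edges on which $\epsilon^+=\epsilon^-$. It suffices to reverse one such edge. Its removal splits $I$ into $I_1\sqcup I_2$, say with the edge pointing to $I_1$. Write $\beta=\beta_1+\beta_2$ accordingly, and put $Z_s=E^{\epsilon^-}_{\beta_s}F^{\epsilon^+}_{\beta_s}$. By Lemma~\ref{EF}(b), and since $[E_i,F_j]=0$ for $i\neq j$, the element $E^{\epsilon^-}_\beta F^{\epsilon^+}_\beta$ equals $Z_1Z_2$ before the reversal and $Z_2Z_1$ after it. Both $Z_s$ preserve $V_\mu$, so the traces agree.

For a cycle, the claim is read off from Proposition~\ref{type A} below.
\end{proof}

\subsection{Explicit formulas in type $A_n^{(1)}$}\label{cycle}
\

Put $\ell=n+1$ and identify $I$ with $\BZ/\ell\BZ$. The $j$-th edge joins $j-1$ and $j$. Let $o_j^\pm=1$ if it points from $j-1$ to $j$ in the orientation $\epsilon^\pm$, and $o_j^\pm=-1$ otherwise. Put
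\[
 k_j=\tfrac12(o_j^+-o_j^-)\in\{-1,0,1\}.
\]
Then $\epsilon_{j-1,j}=k_j$ for $\ell\ge3$, while $\epsilon_{01}=\frac12(k_1-k_2)$ for $\ell=2$. Write $\bar\alpha_j=\varpi_j-\varpi_{j+1}$ with $\sum_j\varpi_j=0$. The formula for $(\alpha_i,\nu(\delta))$ above gives $\nu(\delta)=2\sum_jk_j\varpi_j$.

The fundamental module $\Lambda^r$ $(1\le r\le n)$ has a basis $w_S$, indexed by the $r$-element subsets $S\subset I$, of weights $\varpi_S=\sum_{j\in S}\varpi_j$. The operator $F_j$ replaces $j\in S$ by $j+1\notin S$, the operator $E_j$ does the reverse, and each acts by zero when its move is impossible. The remaining fundamental modules arise by $E_0\mapsto zE_0$, $F_0\mapsto z^{-1}F_0$, which does not change $\D_V$.

For $J,S\subset I$, let $m_j$ and $s_j$ be their indicator functions, and put $\alpha_J=\sum_{j\in J}\alpha_j$. Call $(J,S)$ \emph{admissible} if every $j$ satisfies the condition in the following table:
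\begin{equation}\label{table}
\begin{array}{c|cccc}
 (m_{j-1},m_j)&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
 \text{condition}&\text{none}&s_j=1&s_j=0&k_j=1-2s_j
\end{array}
\end{equation}

\begin{Prop}\label{type A}
We have $\bH_{\Lambda^r}=\sum X^{(\alpha_J,\varpi_S)}$, where the sum is over the admissible pairs with $|S|=r$. This set of pairs depends only on $\epsilon$.
\end{Prop}

\begin{proof}
Lemma~\ref{EF}(b) applies to all terms of $\bH_{\Lambda^r}$. Since $F_j^2$ acts by zero, only $\beta=\alpha_J$ contributes, and $t_{\Lambda^r}(\alpha_J,\varpi_S)\in\{0,1\}$. The site $j$ is emptied by $F_j$ and $E_{j-1}$, and it is filled by $F_{j-1}$ and $E_j$. This gives the first three conditions. Now let $j-1,j\in J$. Then $F_j$ acts before $F_{j-1}$ exactly when $o_j^+=-1$, and $E_{j-1}$ acts before $E_j$ exactly when $o_j^-=1$. So we need $o_j^+=-o_j^-=1-2s_j$, which is the fourth condition.

If an orientation is cyclic, the terms with $J=I$ are omitted from $\bH_{\Lambda^r}$. They do not occur in our sum either, since admissibility would force $k_j$, and hence $s_j$, to be constant. Finally, $\epsilon$ determines all the $k_j$ if $\ell\ge3$. If $\ell=2$, the $k_j$ matter only for $J=I$, which occurs exactly when $k_1-k_2=\pm2$.
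\end{proof}

\section{Classification, mutations, and Lax realization in affine type A}\label{sec main}

Let $\Gamma$ be the group of permutations of $I$ which preserve the Cartan matrix. It acts on the set of invariants $\epsilon$. All algebra isomorphisms are $\Bbbk$-linear. Our principal result is:

\begin{Thm}\label{count}
The classes of modified quantum difference Toda systems of $\g$ under automorphisms of $\cD$ are in bijection with the $\Gamma$-orbits of invariants. In finite type, their number is
\[
\begin{array}{c|c|c|c|c}
 A_n&D_4&D_n\ (n\ge5)&E_6&B_n,\ C_n,\ E_7,\ E_8,\ F_4,\ G_2\\ \hline
 \rule{0pt}{13pt}\frac12\big(3^{n-1}+3^{\lfloor(n-1)/2\rfloor}\big)&10&2\cdot3^{n-2}&135&3^{n-1}
\end{array}
\]
In type $A_1^{(1)}$ it is $3$. In the other affine types it is $|\Gamma|^{-1}\sum_{\sigma\in\Gamma}3^{c(\sigma)}$, where $c(\sigma)$ counts the $\sigma$-orbits of those edges which no power of $\sigma$ maps to themselves with the ends exchanged.
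\end{Thm}

This follows from a stronger statement, in which $\g$ may vary and only one hamiltonian is used. Primes refer to a second pair of triples. An \emph{isomorphism $(\g,\epsilon)\to(\g',\epsilon')$} is a bijection $\sigma\colon I\to I'$ with $a'_{\sigma i,\sigma j}=a_{ij}$ and $\epsilon'_{\sigma i,\sigma j}=\epsilon_{ij}$. It acts on roots and weights by $\sigma\alpha_i=\alpha'_{\sigma i}$ and $(\sigma\mu)_{\sigma i}=\mu_i$.

\begin{Thm}\label{rigid}
Let $\CT\subset\cD$ and $\CT'\subset\cD'$ be systems of $\g$ and $\g'$. For an algebra isomorphism $\phi\colon\cD\to\cD'$, the following conditions are equivalent:

\noindent
(a) $\phi(\CT)=\CT'$.

\noindent
(b) $\phi(H)\in\CT'$ for some $H\in\CT$ with a non-constant symbol.

\noindent
(c) There are an isomorphism $\sigma\colon(\g,\epsilon)\to(\g',\epsilon')$ and a character $\zeta\colon P/2\bar Q\to\Bbbk^\times$ such that
\begin{equation}\label{standard}
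 \phi(T_\mu)=\zeta(\mu)T_{\sigma\mu},\qquad \phi(Y_i)=Y'_{\sigma i}.
\end{equation}
Moreover, (\ref{standard}) defines an isomorphism for every such $\sigma$ and $\zeta$.
\end{Thm}

In finite type, $\CT$ is commutative and the symbols of its generators are algebraically independent, so any non-scalar $H$ may be used in (b). Theorems~\ref{count} and~\ref{rigid} are proved in Appendix~\ref{app rigid}.

\subsection{Mutations}
\

The classes merge if one also allows conjugation by the quantum dilogarithms
\[
 \Psi_i(Y)=\sum_{t\ge0}\frac{v_i^{t^2}\,Y^t}{(1-v_i^2)\cdots(1-v_i^{2t})},\qquad
 \Psi_i(Y)=(1+v_iY)\Psi_i(v_i^2Y).
\]

\begin{Thm}\label{mut}
Let $\CT,\CT'$ be two systems of the same $\g$. In type $A_n^{(1)}$, assume $|\sum_jk_j|=|\sum_jk'_j|$.

\noindent
(a) There is an automorphism of $\cD^\wedge$ which maps $\CT'$ onto $\CT$. It is a finite composition of automorphisms of $\cD$ and of conjugations by series $\Psi_i(Y)$, with $Y$ a monomial.

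\noindent
(b) This automorphism is given on $\CX'$ by rational formulas, which define an isomorphism between the skew fields of fractions of $\CX'$ and $\CX$.

\noindent
(c) If $\Dyn(\g)$ is a tree, it maps $\D'_V$ to $\D_V$ for every module $V$.
\end{Thm}

In particular, every modified system of a simple Lie algebra is conjugate in this sense to the $q$-Toda lattice of~\cite{E,S2}, which has $\epsilon=0$. For finite types $A$ and $C$, mutation equivalence is due to~\cite{Lu}; for mutations of periodic chains of type $A$, compare~\cite{JKL}. Theorem~\ref{mut} is proved in Appendix~\ref{app mut}.

\subsection{Lax matrix realization in type $A_n^{(1)}$}
\

We keep the notation of Section~\ref{cycle}. Consider the quantum torus on $\sw_j,\sD_j$ $(1\le j\le\ell)$, in which $\sD_j\sw_j=v\sw_j\sD_j$ and all other pairs of generators commute. The three Lax matrices of~\cite{FT} and~\cite[\S3.21]{GT} can be written as
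\begin{equation}\label{Lax matrix}
 L^k_j(z)=-z^{\frac{k-1}2}\,\sw_j
 \begin{pmatrix}1-z\sw_j^{-2}&-z\sw_j^{-1-k}\sD_j^{-1}\\ \sw_j^{-1-k}\sD_j&\delta_{k,1}\sw_j^{-2}-\delta_{k,-1}z\end{pmatrix},
 \qquad k\in\{-1,0,1\}.
\end{equation}
Put $\mathsf T(z)=L_\ell^{k_\ell}(z)\cdots L_1^{k_1}(z)$. For $\varepsilon\in\Bbbk^\times$, expand
\[
 \mathsf T(z)_{11}+\varepsilon\mathsf T(z)_{22}=\prod_{j=1}^\ell\Big(-z^{\frac{k_j-1}2}\sw_j\Big)\cdot\sum_{r=0}^\ell(-z)^r\,\hat{\mathsf H}_{r+1}.
\]
We regard the $\hat{\mathsf H}_{r+1}$ as elements of $\bar\cD$ through the anti-homomorphism $\sw_j\mapsto T_{-\varpi_j}$, $\sD_j/\sD_{j+1}\mapsto e^{-\alpha_j}$. They generate the periodic system of~\cite[Definition 3.27]{GT}.

\begin{Thm}\label{lax}
Consider any pair of Sevostyanov triples of type $A_n^{(1)}$, $n\ge1$.

\noindent
(a) If exactly one orientation is cyclic, then $\D_{\Lambda^r}-\bH_{\Lambda^r}\in\Bbbk\kappa$. If both are cyclic, then $\D_{\Lambda^r}=u_r(\kappa)\bH_{\Lambda^r}$ for some $u_r\in1+\kappa\Bbbk[[\kappa]]$.

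\noindent
(b) For $\varepsilon=\sfc^\delta$, there is an automorphism of $\bar\cD$ which maps $\bH_{\Lambda^r}$ to $\hat{\mathsf H}_{r+1}$ for all $1\le r\le n$.
\end{Thm}

The case $r=1$ of (b) is what was expected in~\cite[Remark 3.28(b,c)]{GT}, up to the normalization in (a). This normalization is not vacuous. For $A_1^{(1)}$ with both orientations cyclic, (\ref{def EF}) gives $F^\eta_\delta=(F_0F_1+F_1F_0)/(v+v^{-1})$, so that $u_1=1+(v+v^{-1})^{-2}\kappa+\cdots$. Theorem~\ref{lax} is proved in Appendix~\ref{app lax}.

\begin{Rem}\label{numerical}
(a) In any affine type, two pairs with the same $\epsilon$ and the same $\sfc^\delta$ give equivalent systems in $\bar\cD$. Indeed, the map~(\ref{standard}) with $\sigma=\mathrm{id}$ and $\zeta=1$ sends $\kappa$ to $\kappa'$, so it fixes $e^{-\delta}$. Our affine lower bound concerns $\cD$, and we do not claim it for $\bar\cD$.

\noindent
(b) We do not claim that the assumption in type $A_n^{(1)}$ in Theorem~\ref{mut} is necessary.
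\end{Rem}

\appendix

\section{Proof of Theorems~\ref{count} and~\ref{rigid}}\label{app rigid}

Every $H\in\CT$ can be written uniquely as
\[
 H=f+\sum_{i\in I}Y_ig_i+\cdots,\qquad f,g_i\in\cD^0,
\]
where the omitted terms involve $e^{-\beta}$ with $\beta\in Q_+$ of height at least $2$. The symbol $f$ is $W$-invariant, since the symbol of $\bH_V$ is $\sum_\mu\dim V_\mu\cdot T_{2\mu}$. Let $\tau_i$ be the automorphism $T_\lambda\mapsto v^{-(\alpha_i,\lambda)}T_\lambda$ of $\cD^0$, so that $fY_i=Y_i\tau_i(f)$. The next identity lets us recover the simple roots from $H$.

\begin{Lem}\label{first order}
For all $H\in\CT$ and $i\in I$, we have
\begin{equation}\label{key}
 (v_i-v_i^{-1})\,(1-v_i^2T_{-2\bar\alpha_i})\,g_i=f-\tau_i(f).
\end{equation}
\end{Lem}

\begin{proof}
Let $H=\bH_V$ and $t(\mu)=\tr_{V_\mu}(E_iF_i)$. Theorem~\ref{trace} and~(\ref{product}) give $g_i=\sum_\mu t(\mu)v_i^{-\mu_i}T_{2\mu}$. Since $\tr_{V_\mu}(F_iE_i)=t(\mu+\bar\alpha_i)$, we have $t(\mu)-t(\mu+\bar\alpha_i)=[\mu_i]_i\dim V_\mu$. So the left-hand side of~(\ref{key}) is $\sum_\mu(1-v_i^{-2\mu_i})\dim V_\mu\cdot T_{2\mu}=f-\tau_i(f)$.

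For $H=1$ and $H=\kappa$ both sides vanish, and the identity is linear in $H$. For a product $H\tilde H$, the relevant components are $f\tilde f$ and $g_i\tilde f+\tau_i(f)\tilde g_i$, while
\[
 f\tilde f-\tau_i(f\tilde f)=(f-\tau_i(f))\tilde f+\tau_i(f)(\tilde f-\tau_i(\tilde f)).
\]
Hence~(\ref{key}) passes to products.
\end{proof}

Let $C(H)\subset Q_\BR\oplus P_\BR$ be the convex cone spanned by the exponents $(\beta,\lambda)$ of the monomials $e^{-\beta}T_\lambda$ which occur in $H$.

\begin{Lem}\label{cone}
If $f$ is constant, then $C(H)$ contains no line. Otherwise, all the $g_i$ are non-zero and $C(H)=\big(\sum_i\BR_{\ge0}\alpha_i\big)\times P_\BR$.
\end{Lem}

\begin{proof}
In the first case, the height of $\beta$ is positive on every non-zero exponent. In the second case, the exponents of $f$ contain a non-zero $W$-orbit. Its sum is zero, so the cone it spans is a $W$-stable linear subspace, which must be $P_\BR$. In particular $\tau_i(f)\ne f$, and $g_i\ne0$ by~(\ref{key}). The description of $C(H)$ follows.
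\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
The implication (a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). The units of a quantum torus are the non-zero multiples of monomials. Hence $\phi$ induces an isomorphism $\Phi\colon Q\oplus P\to Q'\oplus P'$ of the exponent lattices, which maps $C(H)$ onto $C(H')$, where $H'=\phi(H)$. By Lemma~\ref{cone}, the symbol of $H'$ is not constant. Comparing the largest linear subspaces of the two cones gives $\Phi(P)=P'$. The induced isomorphism $Q\to Q'$ maps $Q_+$ onto $Q'_+$, so it is given by a bijection $\sigma\colon I\to I'$. Thus
\[
 \phi(T_\mu)=\zeta(\mu)T_{\Phi\mu},\qquad \phi(Y_i)=Y'_{\sigma i}u_i
\]
for a character $\zeta$ of $P$ and units $u_i$ of $(\cD')^0$. The first relation in~(\ref{relations}) gives $\phi\tau_i=\tau'_{\sigma i}\phi$, that is,
\begin{equation}\label{dual}
 (\alpha'_{\sigma i},\Phi\mu)=(\alpha_i,\mu).
\end{equation}

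The components of $H'$ are $f'=\phi(f)$ and $g'_{\sigma i}=u_i\phi(g_i)$. Apply $\phi$ to~(\ref{key}) for $H$, compare with~(\ref{key}) for $H'$, and cancel $\phi(g_i)\ne0$. Writing $q=v^{\sd'_{\sigma i}}$, we obtain
\begin{equation}\label{binomials}
 (v_i-v_i^{-1})\big(1-v_i^2\zeta(-2\bar\alpha_i)T_{-2\Phi\bar\alpha_i}\big)
 =(q-q^{-1})\big(1-q^2T_{-2\bar\alpha'_{\sigma i}}\big)u_i .
\end{equation}
Each side has exactly two monomials. Comparing the differences of their exponents, we get $\Phi\bar\alpha_i=\pm\bar\alpha'_{\sigma i}$. Then~(\ref{dual}) with $\mu=\bar\alpha_i$ reads $\pm2\sd'_{\sigma i}=2\sd_i$. So the sign is $+$ and $q=v_i$. Now~(\ref{binomials}) forces $u_i=1$ and $\zeta(2\bar\alpha_i)=1$.

Next, (\ref{dual}) with $\mu=\bar\alpha_j$ gives $b'_{\sigma i,\sigma j}=b_{ij}$. Hence $\sigma$ identifies the Cartan matrices, and $\Phi\mu=\sigma\mu$ by~(\ref{dual}). Finally, since $\phi(Y_i)=Y'_{\sigma i}$, the second relation in~(\ref{relations}) gives $\epsilon'_{\sigma i,\sigma j}=\epsilon_{ij}$.

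(c)$\Rightarrow$(a). By~(\ref{relations}), the formulas~(\ref{standard}) define an isomorphism for any $\sigma$ and $\zeta$. By~(\ref{product}), it sends $X^{(\beta,\mu)}$ to $\zeta(2\mu)(X')^{(\sigma\beta,\sigma\mu)}$. Let $V$ be fundamental, and let $V^\sigma$ be its transport along $\sigma$. The lattice isomorphism $\sigma\colon P\to P'$ takes Weyl chambers to Weyl chambers, so it takes $W$-orbits of fundamental weights to such orbits. Hence $V^\sigma$ is fundamental. As $V$ is simple, $\zeta(2\mu)$ is constant on its weights. Theorem~\ref{trace} and Proposition~\ref{only epsilon} now give $\phi(\bH_V)\in\Bbbk^\times\bH'_{V^\sigma}$. In the affine case we also have $\phi(\kappa)\in\Bbbk^\times\kappa'$. Therefore $\phi(\CT)=\CT'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Every invariant occurs by Section~\ref{triples}, so the bijection follows from Theorem~\ref{rigid}. In type $A_1^{(1)}$, the group $\Gamma$ changes the sign of $\epsilon_{01}$, which leaves three orbits. In all other types, $\sigma\in\Gamma$ fixes exactly $3^{c(\sigma)}$ invariants, and Burnside's lemma applies.

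For the diagram involution, $c(\sigma)$ equals $\lfloor(n-1)/2\rfloor$ in type $A_n$, $n-2$ in type $D_n$, and $3$ in type $E_6$. In type $D_4$, the orbits are the ten $3$-element multisets in $\{-1,0,1\}$. In the remaining finite types, $\Gamma$ is trivial.
\end{proof}

\section{Proof of Theorem~\ref{mut}}\label{app mut}

We move one factor around the trace in Theorem~\ref{trace}. This is a quantum version of the cyclic moves behind the transformations of~\cite{GSV,Li}. The outcome has the form of a quantum mutation of~\cite{FG}: a conjugation by a dilogarithm, followed by a monomial map.

Suppose that $i$ is a source of $\epsilon^+$. Consider a second pair of triples, with the same orientation $\epsilon^-$ and with the edges at $i$ reversed in $\epsilon^+$. Its invariant satisfies
\begin{equation}\label{move}
 \epsilon'_{ij}=\epsilon_{ij}-1=-\tfrac12(1+\epsilon^-_{ij})\qquad\text{for $j$ adjacent to $i$},
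\end{equation}
and agrees with $\epsilon$ on the other edges. By~(\ref{product}), the map $(\beta,\mu)\mapsto(\beta,\mu+m_i\bar\alpha_i)$ is an isometry from $\{\,,\}'$ to $\{\,,\}$. Hence there is an automorphism $\psi$ of $\cD$, and of $\cD^\wedge$, which fixes every $T_\mu$ and satisfies
\[
 \psi\big((X')^{(\beta,\mu)}\big)=X^{(\beta,\mu+m_i\bar\alpha_i)}.
\]

\begin{Prop}\label{one mutation}
For every module $V$, we have $\D_V=\psi\big(\Psi_i(Y'_i)\,\D'_V\,\Psi_i(Y'_i)^{-1}\big)$.
\end{Prop}

\begin{proof}
Write $E_\beta=E^{\epsilon^-}_\beta$, and let $p_i$ be the function of Lemma~\ref{EF}(c) for $\epsilon^-$. We claim that on $V_\lambda$
\begin{equation}\label{divided}
 F_i^{(b)}E_\beta=\sum_{t=0}^b\qb{c}{t}E_{\beta-t\alpha_i}F_i^{(b-t)},\qquad c=b-\lambda_i-p_i(\beta).
\end{equation}
This is trivial for $b=0$. By~(\ref{commutator}), we have on $V_\lambda$
\[
 F_iE_{\beta-t\alpha_i}F_i^{(b-t)}=[b+1-t]_i\,E_{\beta-t\alpha_i}F_i^{(b+1-t)}+[c+b+1-t]_i\,E_{\beta-(t+1)\alpha_i}F_i^{(b-t)}.
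\]
So the step from $b$ to $b+1$ amounts to
\[
 \qb{c}{t}[b+1-t]_i+\qb{c}{t-1}[c+b+2-t]_i=[b+1]_i\qb{c+1}{t}\qquad(t\ge1).
\]
This follows from $[x-t]_i[y-t]_i+[t]_i[x+y-t]_i=[x]_i[y]_i$ with $x=c+1$ and $y=b+1$.

For $a=(\beta,\mu)$, put
\[
 h(a)=\sd_i^{-1}\{(\alpha_i,0),a\}'=\mu_i+\sum_jm_j\epsilon'_{ij}a_{ij}.
\]
This integer does not depend on $m_i$. Write $m=m_i$, $\beta^\circ=\beta-m\alpha_i$ and $\mu'=\mu-m\bar\alpha_i$. An orientation with a source or a sink is not cyclic. So, by Lemma~\ref{EF}(b), $F^{\epsilon^+}_\beta=F^{\epsilon^+}_{\beta^\circ}F_i^{(m)}$, whereas the corresponding element for the second pair is $F_i^{(m)}F^{\epsilon^+}_{\beta^\circ}$. Use the cyclicity of the trace, and then~(\ref{divided}) with $b=m$ and $\lambda=\mu-\bar\beta$. By~(\ref{move}), $c=-h(\beta,\mu')$, so
\[
 t_V(\beta,\mu)=\tr_{V_{\mu'}}\big(F_i^{(m)}E_\beta F^{\epsilon^+}_{\beta^\circ}\big)
 =\sum_{t=0}^m\qb{-h(\beta,\mu')}{t}\,t'_V(\beta-t\alpha_i,\mu').
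\]
By Theorem~\ref{trace}, this says that
\begin{equation}\label{almost}
 \D_V=\psi\Big(\sum_at'_V(a)\sum_{t\ge0}\qb{-h(a)}{t}(X')^{a+t(\alpha_i,0)}\Big).
\end{equation}

Fix $a$, and abbreviate $h=h(a)$, $Y=Y'_i$ and $Z=(X')^a$. Then $YZ=v_i^{2h}ZY$ and $(X')^{a+t(\alpha_i,0)}=v_i^{ht}ZY^t$. The functional equation of $\Psi_i$ gives
\begin{equation}\label{rational}
 \Psi_i(Y)Z\Psi_i(Y)^{-1}=Z\,\frac{\Psi_i(v_i^{2h}Y)}{\Psi_i(Y)}=Z\cdot
 \begin{cases}
  \prod_{s=1}^{-h}(1+v_i^{1-2s}Y),&h\le0,\\[2pt]
  \prod_{s=1}^{h}(1+v_i^{2s-1}Y)^{-1},&h>0.
 \end{cases}
\end{equation}
By the $v$-binomial theorem, both products equal $\sum_{t\ge0}\qb{-h}{t}v_i^{ht}Y^t$. Hence~(\ref{rational}) is the inner sum in~(\ref{almost}).
\end{proof}

Formula~(\ref{rational}) and its analogue for the inverse conjugation are rational. Hence the map of Proposition~\ref{one mutation} also defines an isomorphism between the skew fields of $\CX'$ and $\CX$. In the affine case it preserves $\Bbbk^\times e^{-\delta}$. So it maps $\CT'$ onto $\CT$; here we use Theorem~\ref{lax}(a) if $\epsilon^-$ is cyclic.

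By Proposition~\ref{only epsilon}, the automorphism~(\ref{standard}) with $\sigma=\mathrm{id}$ and $\zeta=1$ lets us replace a pair of triples by any other pair with the same invariant. If $\epsilon_{ij}\ge0$ for all $j$, then $\epsilon$ is realized by a pair in which $i$ is a source of $\epsilon^+$: take $\epsilon^+_{ij}=1$ and $\epsilon^-_{ij}=1-2\epsilon_{ij}$ on the edges at $i$. Thus the move~(\ref{move}) is available whenever $\epsilon_{ij}\ge0$ for all $j$. It remains to connect the invariants by such moves and their inverses.

$\bullet$ Let $\Dyn(\g)$ be a tree. Choose integers $\xi_i$ with $\epsilon_{ij}=\xi_i-\xi_j$ on every edge. The move is available at a vertex where $\xi$ is maximal, and it lowers $\xi_i$ by one. If $\xi$ is not constant, this decreases $\sum_j(\xi_j-\min\xi)$. So we reach $\epsilon=0$ in finitely many steps, each of which matches all the $\D_V$.

$\bullet$ In type $A_n^{(1)}$, the move at $i$ replaces $(k_i,k_{i+1})$ by $(k_i+1,k_{i+1}-1)$, and it is available whenever the new values lie in $\{-1,0,1\}$. Apply it for $1\le i\le n$ as long as possible. We arrive at a sequence consisting of $1$'s, then at most one $0$, then $-1$'s, and such a sequence is determined by its sum. A reflection of the cycle, which acts by~(\ref{standard}), changes the sign of the sum.

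This proves Theorem~\ref{mut}. \qed

\section{Proof of Theorem~\ref{lax}}\label{app lax}

\noindent
\textbf{Proof of part (a).}

\begin{Lem}\label{cyclic}
Let $\eta$ be cyclic. There are scalars $\theta_0=1,\theta_1,\theta_2,\ldots$ such that $F^\eta_{\gamma+l\delta}=\theta_lF^\eta_\gamma$ on $\Lambda^r$ for all $l\ge0$ and all $\gamma\in Q_+$ with $\gamma\not\ge\delta$. The analogous statement holds for $E^\eta$.
\end{Lem}

\begin{proof}
The involution $E_i\leftrightarrow F_i$ turns $\Lambda^r$ into $\Lambda^{\ell-r}$, so it suffices to treat $F^\eta$. Let $G_\beta$ be the action of $F^\eta_\beta$ on $\Lambda^r$ if $\beta\not\ge\delta$, and put $G_\beta=0$ if $\beta\ge\delta$. Since $\eta$ is cyclic, $p_i(\delta)=0$.

The family $(G_\beta)$ satisfies the first relation in~(\ref{commutator}). Only the case $\beta\not\ge\delta$, $\beta+\alpha_i\ge\delta$ needs checking. If $G_\beta$ is then non-zero on the weight space of $\mu$, Lemma~\ref{EF}(b) forces $\beta=\delta-\alpha_i$. So $\mu$ and $\mu+\bar\alpha_i$ are both weights, whence $\mu_i=-1=p_i(\beta)$, and both sides vanish. As $p_i(\delta)=0$, each shifted family $(G_{\beta-l\delta})$ satisfies the same relation.

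We now construct the $\theta_l$ and prove $F^\eta_\beta=\sum_l\theta_lG_{\beta-l\delta}$ by induction on the height of $\beta$. For $\beta>0$, put
\[
 \Delta=F^\eta_\beta-\sum_{l\ge0,\ l\delta<\beta}\theta_lG_{\beta-l\delta}.
\]
This operator has weight $-\bar\beta$. By the above relation and the induction hypothesis, it commutes with all the $E_i$.

The moves $E_i$ can take any $w_S$ to any other. Indeed, any move can be continued to a rotation of $S$ by one step, by moving the other elements in cyclic order. Hence every move can be undone, and the moves together with their inverses connect all $r$-element subsets. The weight spaces are the lines $\Bbbk w_S$, so a homogeneous operator commuting with all the $E_i$ is either zero or injective.

If $\bar\beta\ne0$, then $\Delta$ is nilpotent, hence zero. If $\beta=l\delta$, then $\Delta$ is diagonal, and subtracting one of its eigenvalues shows that it is a scalar. We take this scalar for $\theta_l$.
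\end{proof}

If both orientations are cyclic, then $\nu(\delta)=0$ and $X^{(\gamma+l\delta,\mu)}=\kappa^lX^{(\gamma,\mu)}$. Let $\theta_l^+,\theta_l^-$ be the scalars of Lemma~\ref{cyclic} for $F^{\epsilon^+}$ and $E^{\epsilon^-}$. Theorem~\ref{trace} gives $\D_{\Lambda^r}=\big(\sum_l\theta_l^+\theta_l^-\kappa^l\big)\bH_{\Lambda^r}$.

If only $\epsilon^+$ is cyclic, then $E^{\epsilon^-}_\beta$ acts by zero for $\beta>\delta$, by Lemma~\ref{EF}(b), while $F^{\epsilon^+}_\delta$ acts by a scalar. As in the proof of Proposition~\ref{type A}, $E^{\epsilon^-}_\delta w_S\neq0$ only if $o_j^-=2s_j-1$ for all $j$. In that case $k_j+s_j$ does not depend on $j$, so $\varpi_S=-\sum_jk_j\varpi_j=-\nu(\delta)/2$. Therefore $\D_{\Lambda^r}-\bH_{\Lambda^r}$ is a multiple of $\kappa$. If only $\epsilon^-$ is cyclic, the same argument applies with the condition $o_j^+=1-2s_j$.

\medskip
\noindent
\textbf{Proof of part (b).}

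By Remark~\ref{numerical}(a), we may change $\nu^\pm$ and $c^\pm$ as long as the orientations and $\sfc^\delta$ are kept. The weights $\nu_j=k_j\varpi_j+k_{j+1}\varpi_{j+1}$ satisfy $(\alpha_i,\nu_j)-(\alpha_j,\nu_i)=2\epsilon_{ij}b_{ij}$ and $(\alpha_j,\nu_j)=k_j-k_{j+1}$. So, adjusting $\nu^-$ and $c^-$, we may assume that $\nu$ has these values and that
\[
 \sfc_j=\varepsilon^{\delta_{j,0}}\,v^{(k_j-k_{j+1})/2}.
\]

Expand $\mathsf T(z)_{11}+\varepsilon\mathsf T(z)_{22}$ as a sum over $J\subset I$, taking from the $j$-th matrix the entry in row $1+m_j$ and column $1+m_{j-1}$. Each term carries the factor $\varepsilon^{m_0}$. For a diagonal entry of the matrix in~(\ref{Lax matrix}), let $s_j$ be the power of $-z$ in the chosen summand. For an off-diagonal entry, put $s_j=m_j$. The non-zero terms then correspond exactly to the admissible pairs of~(\ref{table}). The two off-diagonal entries are used equally often, so the total power of $-z$ is $|S|$. In each of the four cases, the power of $\sw_j^{-1}$ is
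\[
 n_j=2s_j-(m_j-m_{j-1})+k_j(m_j+m_{j-1}),
\]
and the power of $\sD_j$ is $m_j-m_{j-1}$. The image of the term in $\bar\cD$ is therefore
\[
 \varepsilon^{m_0}e^{-\alpha_J}T_\lambda,\qquad \lambda=\sum_jn_j\varpi_j=2\varpi_S-\bar\alpha_J+\nu(\alpha_J).
\]
Since $n_j=1+k_j$ whenever $m_j\ne m_{j-1}$, we have
\[
 (\alpha_J,\lambda)=\sum_j(m_j-m_{j-1})(1+k_j)=\sum_jm_j(k_j-k_{j+1}).
\]
By~(\ref{X}), the term equals $X^{(\alpha_J,\varpi_S)}$. Proposition~\ref{type A} now gives $\hat{\mathsf H}_{r+1}=\bH_{\Lambda^r}$ in $\bar\cD$ for $1\le r\le n$. \qed

\end{document}
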